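\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\begin{document}

\begin{center}
{\large Complete hyperchaos synchronization with every driving variable}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

In the scheme of Pecora and Carroll (PC) [1], some variables of a chaotic system drive an exact copy, or replica, of the equations for the remaining ones. The replica locks onto the original when its conditional (sub-) Lyapunov exponents are negative. Typically some choices of driver pass this test and others fail. A failure can often be repaired by giving up the replica and adding terms that vanish on synchronization [2].

For hyperchaos it was first expected that each positive Lyapunov exponent would require its own driver [3]. One scalar signal was later found to suffice in several systems, with a nonreplica response or an observer [4--6]. Shahverdiev [7] kept the replica and examined the R\"ossler model
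\begin{equation}\label{ros}
\begin{aligned}
\dot x&=-y-z-w, & \dot y&=x,\\
\dot z&=a(y-y^2)-bz, & \dot w&=c(z/2-z^2)-dw,
\end{aligned}
\end{equation}
with positive parameters. He found the exponents $0,-b,-d$ for $x$ or $y$ driving and $0,0,-d$ for $z$ driving. In the terminology of [8] this is marginal synchronization: a constant or oscillating error persists. The case of $w$ driving was left unresolved.

The replica depends on the variables in which the equations are written. Tresser, Worfolk and Bass [9] used this freedom to synchronize an open dense set of linear systems, and some nonlinear ones, with one coordinate; see also [10,11]. In control theory a replica in adapted coordinates is a reduced-order observer, and Sanfelice and Praly [12] obtain locally convergent ones from a differential detectability condition. To our knowledge, such constructions adapt the coordinates to one chosen set of drivers.

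In this paper we treat all choices of drivers at once, for an arbitrary smooth flow. We show that whenever the sum of the Lyapunov exponents is negative, one arbitrarily small change of variables makes {\it every} variable, and every proper group of variables, a synchronizing driver. The number of positive exponents plays no role, and no detectability is assumed. We prove that the condition on the sum is necessary, find the best common rate, and find the exact H\"older class in which the change can be small. Synchronization here is local, as in the PC criterion.

Several ideas are borrowed. The rate ``trace divided by dimension'' has a linear precedent in stabilization by vibrations [13] and by noise [14]. There the system is altered, whereas here only its description is. Our changes of variables are corrugations of the kind used by Nash and Kuiper [15], and we produce commutators by fast oscillations as in [16]. The rigidity above the H\"older exponent $1/2$ uses Young's argument [17]. The same exponent is critical in a problem on isometric embeddings [18].

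Consider $\dot x=f(x)$, with $f$ of class $C^\infty$ on $\R^n$, $n\ge2$. Let $K$ be a compact invariant set, $\varphi_t$ the flow on it, and $\mu$ an ergodic invariant probability measure on $K$ that is not concentrated at an equilibrium. The sum of its Lyapunov exponents is
$$D=\int \dv f\,d\mu .$$
A {\it response set} is a nonempty proper subset $T$ of $\{1,\dots,n\}$. Its complement $S$ lists the drivers. Subscripts $T,S$ denote blocks of vectors and matrices, with $A_T=A_{TT}$. For $\beta\in\R^n$ we write $\beta(T)=\sum_{j\in T}\beta_j$.

A {\it change of variables} is a $C^\infty$ diffeomorphism $u=\Phi(x)$ of $\R^n$. Its size is
$$\|\Phi-\id\|_{1,\gamma}=\sup|\Phi-\id|+\sup\|D\Phi-I\|+[D\Phi]_\gamma,$$
where $[G]_\gamma=\sup\|G(x)-G(x')\|/|x-x'|^\gamma$. In the new variables the system reads $\dot u=g(u)$, with $g\circ\Phi=(D\Phi)f$, and the replica is
$$\dot v=g_T(u_S(t),v).$$
It contains no control terms. The error $e=v-u_T$ has the linearized equation $\dot e=A^\Phi_T(\varphi_tx)e$, where
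\begin{equation}\label{jac}
A^\Phi=Dg\circ\Phi=GAG^{-1}+\dot GG^{-1},\qquad A=Df,\quad G=D\Phi,
\end{equation}
and the dot is the derivative along the flow. The conditional exponents $\lambda^\Phi_{T,1}\ge\dots\ge\lambda^\Phi_{T,|T|}$ are the Lyapunov exponents of this equation with respect to $\mu$.

Put $\beta^\Phi_j=\int A^\Phi_{jj}\,d\mu$. Liouville's formula and the ergodic theorem give the sum rule
\begin{equation}\label{sum}
\sum_i\lambda^\Phi_{T,i}=\beta^\Phi(T),\qquad \sum_{j=1}^n\beta^\Phi_j=D .
\end{equation}
The second equality holds because $\tr A^\Phi-\dv f=\frac{d}{dt}\log|\det G|$ has zero mean. Our results are the following.

\head{Theorem 1.} {\it Let $\beta\in\R^n$ satisfy $\sum_j\beta_j=D$, and let $\varepsilon>0$. There is a change of variables with $\|\Phi-\id\|_{1,1/2}<\varepsilon$ such that
$$\big|\lambda^\Phi_{T,i}-\beta(T)/|T|\big|<\varepsilon$$
for all $2^n-2$ response sets $T$ and all $i$.

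If $\nu=\beta(T)/|T|+\varepsilon<0$, then for $\mu$-almost every initial point $x$ there is $\rho(x)>0$ such that the nonlinear replica satisfies $e(t)=O(\exp\nu t)$ whenever $|e(0)|<\rho(x)$. If in addition $K$ contains no equilibrium and $\dv f$ is constant, this holds for every $x\in K$, with constants independent of $x$.}

\medskip
Call a collection $\mathcal F$ of response sets {\it balanced} if there are weights $m_T\ge0$, $T\in\mathcal F$, with $\sum_{T\ni j}m_T=1$ for each $j$. The notion comes from cooperative games [19]; we allow zero weights.

\head{Corollary.} {\it Take the largest conditional exponent over a nonempty collection $\mathcal F$. Its infimum over all changes of variables is $D/n$ if $\mathcal F$ is balanced, and $-\infty$ otherwise. Changes that are arbitrarily small in $\|\cdot\|_{1,1/2}$ give the same infimum. In particular:

1) there are variables in which each of the $n$ single drivers gives only negative exponents if and only if $D<0$, and then all groups of drivers can be given this property too;

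2) any $n-1$ of the single drivers can be given arbitrarily negative exponents simultaneously, whatever the sign of $D$.}

\head{Theorem 2.} {\it Suppose that $K$ contains no equilibrium. Let $\sum_j\beta_j=D$, and for each $T$ choose numbers $\ell_{T,1}\ge\dots\ge\ell_{T,|T|}$ with sum $\beta(T)$. For every $\varepsilon>0$ there is a change of variables with $\|\Phi-\id\|_{1,1/2}<\varepsilon$ and $|\lambda^\Phi_{T,i}-\ell_{T,i}|<\varepsilon$ for all $T$ and $i$.}

\medskip
Conditional exponents are ergodic invariants once the splitting is fixed [20]. Theorem 2 says that, up to arbitrarily small errors, the rule (\ref{sum}) is the only constraint that survives a change of variables.

\head{Theorem 3.} {\it For $1/2<\gamma\le1$ there is $C=C(f,K,\gamma)$ such that
$$|\beta^\Phi_j-\beta^{\id}_j|\le C\|\Phi-\id\|_{1,\gamma}\quad\text{whenever }\|\Phi-\id\|_{1,\gamma}\le1/2 .$$
Hence, for every $f$ and $\mu$, Theorem 1 becomes false if the exponent $1/2$ is increased.}

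\medskip
To handle all replicas together, let $\mathfrak a$ be the algebra of block diagonal matrices with one block $B_T$ of size $|T|$ for each response set. For an $n\times n$ matrix $A$ put $\pi(A)=(A_T)_T\in\mathfrak a$. The map $\pi$ is linear but does not preserve products, and the construction rests on this defect. Let
$$\mathfrak g=\Big\{B\in\mathfrak a:\ \tr B_T=\zeta(T)\text{ for all }T,\text{ for some }\zeta\in\R^n\text{ with }\sum_j\zeta_j=0\Big\}.$$

A {\it family} is a continuous map $M:K\to\mathfrak a$. Let $U_M(t,x)$ solve $\dot U=M(\varphi_tx)U$ with $U(0)=I$. We write $M_k\Rightarrow M$ if $U_{M_k}\to U_M$ uniformly on $[0,1]\times K$. Uniform convergence of families implies this, by Gronwall's inequality.

Fix $\kappa>0$. Call $M$ {\it attainable} if there are changes of variables $\Phi_k$, each equal to the identity outside a compact set, with
\begin{equation}\label{att}
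\Phi_k\to\id\text{ in }C^1(\R^n),\qquad [D\Phi_k]_{1/2}<\kappa,\qquad \pi(A^{\Phi_k})\Rightarrow M .
\end{equation}
The family $\pi(A)$ is attainable. By a diagonal argument, so is any $\Rightarrow$-limit of attainable families. Theorems 1 and 2 will follow from the next statement, which we prove in five steps.

\head{Proposition.} {\it If $Z:K\to\mathfrak g$ is continuous and vanishes at the equilibria in $K$, then $\pi(A)+Z$ is attainable.}

\medskip
1) {\it Addition.} If $M_k\Rightarrow M$ and $Z_k\to Z$ uniformly, then $M_k+Z_k\Rightarrow M+Z$. Indeed, $U_{M_k+Z_k}=U_{M_k}Y_k$, where
$$\dot Y_k=U_{M_k}^{-1}Z_kU_{M_k}Y_k,\qquad Y_k(0)=I,$$
and the coefficient of this equation converges uniformly.

\medskip
2) {\it Averaging.} Let $\tau$ be a row vector and $\omega=\tau f$. Let $P(\theta,x)$ and $R(\theta,x)$ be smooth, $\mathfrak a$-valued and $2\pi$-periodic in $\theta$, and let them vanish for $x$ outside a compact subset of $\{\omega\ne0\}$. Denote the mean over $\theta$ by $\langle\cdot\rangle$. Suppose $\langle P\rangle=0$, and define $Q$ by $\omega Q_\theta=P$, $\langle Q\rangle=0$. We claim that if, uniformly on $K$ as $\delta\to0$,
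$$M_\delta(x)=M(x)+\delta^{-1/2}P(\tau x/\delta,x)+R(\tau x/\delta,x)+o(1),$$
then
\begin{equation}\label{avg}
M_\delta\Rightarrow M+\langle R+PQ\rangle .
\end{equation}

Put $H=R+PQ$ and define $V$ by $\omega V_\theta=H-\langle H\rangle$, $\langle V\rangle=0$. Let $\Gamma=I+\delta^{1/2}Q+\delta V$, evaluated at $\theta=\tau x/\delta$. Along orbits $\dot\theta=\omega/\delta$, so
\begin{align*}
\dot\Gamma&=\delta^{-1/2}P+H-\langle H\rangle+O(\delta^{1/2}),\\
M_\delta\Gamma&=M+\delta^{-1/2}P+H+o(1).
\end{align*}
The substitution $U=\Gamma\tilde U$ therefore gives the coefficient
$$\Gamma^{-1}(M_\delta\Gamma-\dot\Gamma)=M+\langle H\rangle+o(1).$$
Since $\Gamma\to I$ uniformly, (\ref{avg}) follows.

\medskip
3) {\it Corrugation.} For column vectors $\xi,\eta$ define $\Omega=\Omega(\tau,\xi,\eta)\in\mathfrak a$ by
\begin{equation}\label{om}
\Omega_T=(\tau_S\eta_S)\,\xi_T\tau_T-(\tau_S\xi_S)\,\eta_T\tau_T .
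\end{equation}
We claim that if $M$ is attainable and $\alpha$ is smooth with compact support in $\{\omega\neq0\}$, then $M+\alpha\Omega$ is attainable. It suffices to prove this for $\alpha/N$, with an integer $N$ independent of $M$, and then repeat $N$ times.

Choose a smooth $p$ with compact support in $\{\omega\ne0\}$ and $p=1$ on the support of $\alpha$. Put $q=2\alpha/\omega$ and
$$\Psi_\delta(u)=u+\delta^{3/2}N^{-1/2}\big(p(u)\sin\theta\;\xi-q(u)\cos\theta\;\eta\big),\qquad\theta=\tau u/\delta .$$
Then
$$D\Psi_\delta=I+\delta^{1/2}W+O(\delta^{3/2}),\qquad W=N^{-1/2}(p\cos\theta\;\xi+q\sin\theta\;\eta)\,\tau .$$
For small $\delta$ we have $\sup\|D\Psi_\delta-I\|<1$, so $\Psi_\delta$ is a diffeomorphism.

Take $\Phi_k$ as in (\ref{att}). Let $g_k$ be the field in the variables $u=\Phi_k(x)$, and put $\omega_k=\tau g_k$. Since $g_k\to f$ uniformly on compact sets, $\omega_k\neq0$ on the support of $p$ for large $k$. Fix such a $k$. The derivative of $D\Psi_\delta$ along $g_k$ is $\delta^{-1/2}\omega_kW_\theta+O(\delta^{1/2})$, and $(D\Psi_\delta)^{-1}=I-\delta^{1/2}W+O(\delta)$. Formula (\ref{jac}), applied to $g_k$ and $\Psi_\delta$, gives the Jacobian
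$$Dg_k+\delta^{-1/2}\omega_kW_\theta-\omega_kW_\theta W+O(\delta^{1/2}).$$
Apply step 2 to $g_k$ on $\Phi_k(K)$, with $P=\omega_k\pi(W_\theta)$, $Q=\pi(W)$ and $R=-\omega_k\pi(W_\theta W)$. The block $T$ of $\langle R+PQ\rangle$ is
$$\omega_k\big\langle (W_\theta)_TW_T-(W_\theta W)_T\big\rangle
=-\omega_k\big\langle(W_\theta)_{TS}W_{ST}\big\rangle
=\frac{\omega_kpq}{2N}\,\Omega_T .$$
Thus, as $\delta\to0$,
$$\pi(A^{\Psi_\delta\circ\Phi_k})\Rightarrow\pi(A^{\Phi_k})+\Big(\frac{\omega_kpq}{2N}\circ\Phi_k\Big)\Omega .$$
By step 1 the right side tends to $M+(\alpha/N)\Omega$ as $k\to\infty$. Also $\Psi_\delta\circ\Phi_k\to\Phi_k$ in $C^1$.

It remains to check the H\"older bound. Write
$$D(\Psi_\delta\circ\Phi_k)=G_k+F,\qquad G_k=D\Phi_k,\quad F=\big((D\Psi_\delta-I)\circ\Phi_k\big)G_k .$$
We may assume $\|G_k\|\le2$. For $\delta$ small, depending on $k$,
$$\|F\|\le C_0N^{-1/2}\delta^{1/2},\qquad \operatorname{Lip}F\le C_0N^{-1/2}\delta^{-1/2},$$
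where $C_0$ depends only on $p,q,\tau,\xi,\eta$. The geometric mean of the two resulting bounds on increments gives $[F]_{1/2}\le2C_0N^{-1/2}$.

For points at distance at most $\delta^{1/2}$, the H\"older quotient of $G_k$ is at most $\delta^{1/4}\operatorname{Lip}G_k$. For points at a greater distance, that of $F$ is at most $2C_0\delta^{1/4}$. Hence
$$\limsup_{\delta\to0}\,[G_k+F]_{1/2}\le\max\big([G_k]_{1/2},\,2C_0N^{-1/2}\big).$$
This is less than $\kappa$ if $N>(2C_0/\kappa)^2$. Choosing $\delta=\delta_k$ small enough proves the claim.

\medskip
4) {\it Commutators.} Any point at which $f\ne0$ has a neighbourhood $O$ on which $\tau f\neq0$ for all $\tau$ in some nonempty open set. Let $\mathfrak h$ consist of those $B\in\mathfrak a$ for which $M+\alpha B$ is attainable whenever $M$ is attainable and $\alpha\in C_c^\infty(O)$. This is a linear subspace. By step 3 it contains $\Omega(\tau,\xi,\eta)$ for an open set of $\tau$. As (\ref{om}) is polynomial in $\tau$, it contains $\Omega(\tau,\xi,\eta)$ for all $\tau,\xi,\eta$.

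Moreover, $\mathfrak h$ is closed under commutators. Let $B,B'\in\mathfrak h$ and $\alpha\in C_c^\infty(O)$, and fix $\tau$ with $\omega=\tau f\ne0$ on $O$. Take $p\in C_c^\infty(O)$ equal to $1$ on the support of $\alpha$, and put $q=2\alpha\omega$. If $M$ is attainable, then so is
$$M+\delta^{-1/2}\big(p\cos(\tau x/\delta)\,B+q\sin(\tau x/\delta)\,B'\big)$$
for each $\delta$. In step 2 we now have $R=0$ and $Q=(p\sin\theta\,B-q\cos\theta\,B')/\omega$, so $\langle PQ\rangle=\alpha(B'B-BB')$. The limit $M+\alpha[B',B]$ is therefore attainable.

\medskip
5) {\it The inclusion $\mathfrak g\subset\mathfrak h$.} Let $E_{jl}\in\mathfrak a$ have as its block $T$ the matrix unit with indices $j,l$ if $j,l\in T$, and zero otherwise. Let $s_i$ multiply the block $T$ by $1$ if $i\in S$ and by $0$ if $i\in T$.

In (\ref{om}) take for $\xi$ and $\eta$ the $j$th and $i$th coordinate vectors, and for $\tau$ the sum of the $i$th and $l$th coordinate rows. For distinct $i,j,l$, and for $l=j\ne i$, we obtain respectively
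$$s_iE_{jl}\in\mathfrak h,\qquad H_{ij}:=s_iE_{jj}-s_jE_{ii}\in\mathfrak h .$$
If $j,l,k$ are distinct and $h$ is any scalar function of $T$, then
$$[H_{kj},\,hE_{jl}]=s_khE_{jl}.$$
By induction, $\mathfrak h$ contains $\big(\prod_{k\in J}s_k\big)E_{jl}$ for every nonempty set $J$ disjoint from $\{j,l\}$.

Now fix a response set $T_0$ containing $j\ne l$, with complement $S_0\neq\emptyset$. The element
$$\prod_{k\in S_0}s_k\prod_{k\in T_0\setminus\{j,l\}}(1-s_k)\;E_{jl}$$
is a linear combination of those just obtained. It equals the matrix unit in the block $T_0$ and vanishes in all other blocks. Off-diagonal units generate all traceless matrices by commutators, so $\mathfrak h$ contains every element whose blocks are all traceless. Finally, $\tr(H_{ij})_T=\zeta(T)$, where $\zeta_j=1$, $\zeta_i=-1$ and the other entries vanish. These vectors span $\{\sum\zeta_j=0\}$, so $\mathfrak g\subset\mathfrak h$.

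By a partition of unity, a smooth $\mathfrak g$-valued function with compact support in $\{f\ne0\}$ is a finite sum of terms $\alpha B$ of the kind allowed in step 4. Adding it to $\pi(A)$ thus gives an attainable family. The function $Z$ is a uniform limit on $K$ of such functions, and the Proposition follows. \hfill$\square$

\head{Proof of Theorem 1.} Take $\kappa=\varepsilon/2$ and define
$$r_T(x)=\frac{\beta(T)}{|T|}+\frac{\dv f(x)-D}{n},\qquad M^*_T=r_TI .$$
The family $M^*-\pi(A)$ takes values in $\mathfrak g$, with $\zeta_j=\beta_j+(\dv f-D)/n-A_{jj}$. By ergodicity the set of equilibria has measure zero. So there is a continuous $\chi:K\to[0,1]$, vanishing at the equilibria, for which
$$\sigma=(1-\chi)\|M^*-\pi(A)\|\quad\text{satisfies}\quad\int\sigma\,d\mu<\varepsilon/4 .$$
By the Proposition, $M=\pi(A)+\chi\,(M^*-\pi(A))$ is attainable.

Since $\|M_T-r_TI\|\le\sigma$, nonzero solutions of $\dot e=M_Te$ satisfy $|\frac d{dt}\log|e|-r_T|\le\sigma$. Take $\Phi=\Phi_k$ in (\ref{att}) with $k$ large. Then $\|\Phi-\id\|_{1,1/2}<\varepsilon$. Moreover, for all $T$ and all $x\in K$, the logarithms of the singular values of the time-one matrix of $A^\Phi_T$ lie between
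\begin{equation}\label{sv}
\int_0^1(r_T-\sigma)(\varphi_tx)\,dt-\frac\varepsilon2\quad\text{and}\quad
\int_0^1(r_T+\sigma)(\varphi_tx)\,dt+\frac\varepsilon2 .
\end{equation}
Add these bounds over consecutive unit intervals and use the ergodic theorem. As $\int r_T\,d\mu=\beta(T)/|T|$, every conditional exponent is within $3\varepsilon/4$ of this number.

For this fixed $\Phi$, the time-one map of the nonlinear error differs from its linearization by $O(|e|^2)$, uniformly on $K$. By (\ref{sv}) there is $\rho_0>0$ such that
$$|e(m)|\le|e(0)|\exp\Big(\int_0^m(r_T+\sigma)(\varphi_tx)\,dt+\frac{3\varepsilon m}4\Big)$$
as long as $|e(0)|,\dots,|e(m-1)|\le\rho_0$. For almost every $x$ the exponential is at most $C(x)\exp(\nu m)$ for all $m\ge0$, with $C(x)\ge1$. If $\nu<0$ and $|e(0)|<\rho(x):=\rho_0/C(x)$, induction gives the estimate for all $m$. Gronwall's inequality covers the intermediate times.

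If $K$ has no equilibria, take $\chi=1$, so that $\sigma=0$. If also $\dv f$ is constant, then $r_T$ is constant and $C(x)=1$ works for every $x\in K$. \hfill$\square$

\head{Proof of the Corollary.} Let $\mathcal F$ be balanced. For any $\Phi$, the sum rule (\ref{sum}) gives
$$D=\sum_{T\in\mathcal F}m_T\beta^\Phi(T)\le\sum_{T\in\mathcal F}m_T|T|\,\lambda^\Phi_{T,1}\le n\max_{T\in\mathcal F}\lambda^\Phi_{T,1}.$$
Theorem 1 with all $\beta_j=D/n$ shows that this bound is approached.

If $\mathcal F$ is not balanced, then $(1,\dots,1)$ is outside the cone generated by the indicator vectors of its members. By Farkas' lemma there is a vector $\zeta$ with $\sum\zeta_j>0$ and $\zeta(T)\le0$ for $T\in\mathcal F$. After subtracting the mean from its entries, we have $\sum\zeta_j=0$ and $\zeta(T)<0$ for $T\in\mathcal F$. Apply Theorem 1 with $\beta_j=D/n+L\zeta_j$ and let $L\to\infty$.

The response sets of the $n$ single drivers are balanced, with weights $1/(n-1)$. Now omit driver $k$. The index $k$ belongs to all the remaining response sets, so balancing weights would sum to $1$. A driver $i$ whose response set has positive weight would then itself be covered with total weight less than $1$. The remaining collection is therefore not balanced. This proves assertions 1) and 2). \hfill$\square$

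\head{Proof of Theorem 2.} After an arbitrarily small adjustment preserving the sums, we may assume that the numbers $\ell_{T,i}$ are distinct within each $T$. The family
$$M_T=\operatorname{diag}(\ell_{T,i})+\frac{\dv f-D}{n}\,I$$
differs from $\pi(A)$ by a $\mathfrak g$-valued function, so it is attainable. The scalar term has zero mean and does not affect the exponents. After its contribution is divided out, the time-one matrices of $A^{\Phi_k}_T$ converge uniformly on $K$ to $\operatorname{diag}(\exp\ell_{T,i})$.

The $m$th exterior power of this diagonal matrix has a strictly largest entry $L=\exp(\ell_{T,1}+\dots+\ell_{T,m})$. Write vectors as $(y_1,y')$, with $y_1$ the corresponding component. Any matrix within a sufficiently small distance $\delta$ of this exterior power preserves the cone $|y'|\le|y_1|$. It multiplies $|y_1|$ in the cone by at least $L-2\delta$, and its norm is at most $L+\delta$. The top exponent of a product of such matrices therefore lies between $\log(L-2\delta)$ and $\log(L+\delta)$. Consequently
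$$\lambda^{\Phi_k}_{T,1}+\dots+\lambda^{\Phi_k}_{T,m}\to\ell_{T,1}+\dots+\ell_{T,m}$$
for each $m$ and $T$. Taking differences, with $\kappa=\varepsilon/2$ and $k$ large, finishes the proof. \hfill$\square$

\head{Proof of Theorem 3.} Put $\Delta=\|\Phi-\id\|_{1,\gamma}\le1/2$. Then $\|G^{-1}\|\le2$, $[G^{-1}]_\gamma\le4\Delta$, and $GAG^{-1}-A=O(\Delta)$ on $K$. By (\ref{jac}) it remains to estimate $\int\dot GG^{-1}d\mu=F'(0)$, where
$$F(t)=\int\big(G(\varphi_tx)-G(x)\big)G(x)^{-1}\,d\mu(x).$$
The invariance of $\mu$ gives
$$F(2t)-2F(t)=\int\big(G(\varphi_{2t}x)-G(\varphi_tx)\big)\big(G(x)^{-1}-G(\varphi_tx)^{-1}\big)\,d\mu(x).$$
The norm of this expression is at most $4\Delta^2(t\max_K|f|)^{2\gamma}$. Since $F'(0)=\lim 2^kF(2^{-k})$ and $\|F(1)\|\le4\Delta$, telescoping gives
$$\|F'(0)\|\le4\Delta+4\Delta^2\big(\max_K|f|\big)^{2\gamma}\sum_{k\ge1}2^{k-1}2^{-2\gamma k}.$$
The series converges for $\gamma>1/2$, which proves the estimate. The exponent of the response set $\{j\}$ is exactly $\beta_j^\Phi$. So no $\beta\ne\beta^{\id}$ can be approached as $\Delta\to0$. \hfill$\square$

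\medskip
We now return to the model (\ref{ros}). Its divergence is the constant $-(b+d)$. Consider any bounded ergodic regime other than rest, for any positive $a,b,c,d$. By Theorem 1, one arbitrarily small change of variables brings all conditional exponents of all fourteen subsystems arbitrarily close to
$$-\frac{b+d}{4}<0 .$$
For $x$ and $y$ driving this removes the constant separation found in [7]. For $z$ driving it damps the oscillating error. For $w$ driving it gives complete synchronization with no relation among the parameters. By the Corollary, no system of variables gives the four drivers a better common rate, although any three of them can be made as fast as desired. We do not prove that (\ref{ros}) is hyperchaotic, and the conclusion does not depend on it.

The Lorenz system at the classical parameters has divergence $-41/3$, so the best common exponent is $-41/9$. This includes $z$ driving, which is only marginal in the usual variables. For a volume preserving flow $D=0$, and in every system of variables some single driver has a nonnegative exponent.

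These results have limits. The optimal rate is approached, and we do not claim that it is attained. The response is a replica in the new variables, whose second derivatives may be very large. We give no lower bound on the synchronization radius, nor on the tolerance to noise. When $K$ contains equilibria, exceptional driving orbits, such as the equilibria themselves, may fail to synchronize.

To sum up, the marginal synchronization of one model by three of its variables has been strengthened to local exponential synchronization by every variable, for all smooth flows with a negative sum of Lyapunov exponents. The condition on the sum, the rate $D/n$ and the H\"older exponent $1/2$ are all sharp.

\end{document}
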